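\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\bn}{\boldsymbol{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sub}{sub}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hitchin's Connection without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Hitchin connection in the half-form quantization of a compact prequantizable symplectic manifold endowed with an arbitrary family of K\"ahler structures. Neither rigidity nor the vanishing of $H^{0,1}$ is assumed. The connection is given by differential operators whose order grows at most linearly with the level, and we prove that this rate is optimal.

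We also determine exactly when order two suffices. On a manifold which is not uniruled, the least possible order is either at most two or of linear growth. On uniruled manifolds every finite order can occur.
\end{abstract}

\section{Introduction}

The connection introduced by Hitchin \cite{H}, and obtained by gauge theory by Axelrod, Della Pietra and Witten \cite{ADW}, compares the quantizations of the moduli space of flat $\mathrm{SU}(n)$-connections for different complex structures on the underlying surface. Like the heat equation for theta functions studied by Welters \cite{We}, it is given by differential operators of second order. Van Geemen and de Jong \cite{GJ} gave a cohomological criterion for the existence of such heat operators; see also \cite{BBMP}.

Andersen \cite{A} gave an explicit construction for rigid families of K\"ahler structures on a compact symplectic manifold with $b_1=0$ and with first Chern class proportional to the symplectic class. Andersen, Gammelgaard and Lauridsen \cite{AGL} used half-forms to remove the condition on the Chern class. They kept rigidity and the assumption $H^{0,1}=0$, and named the removal of rigidity as a further goal. The furthest step in that direction known to us is due to Andersen and Rasmussen \cite{AR}. They treat the larger class of weakly restricted families, again with $b_1=0$ and proportional first Chern class, and they expect that half-forms will remove the latter condition. Projective flatness has been proved for rigid families without holomorphic vector fields \cite{Ga,AG}. For a general family one has the $L^2$-induced connection \cite{Ch}, which is defined by an orthogonal projection. As pointed out in \cite{AR}, it is natural to ask for a connection given by differential operators instead.

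We shall answer this question for every family on a compact manifold, and study how large the order of the operators has to be. We begin with the setting.

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m$ with vanishing second Stiefel--Whitney class. Fix a prequantum line bundle $\cL$, of curvature $-i\omega$, and a metaplectic structure $\delta$. Let $J$ be a family of K\"ahler structures on $(M,\omega)$, smoothly parametrized by a manifold $\cT$. We write $T$, $K$ and $\rho$ for the holomorphic tangent bundle, the canonical bundle and the Ricci form of $M_\sigma=(M,J_\sigma)$. A real tangent vector $V$ to $\cT$ determines $G(V)\in C^\infty(M,S^2T)$ by
\[
 V[J]=\big(G(V)+\bar G(V)\big)\,\omega .
\]
The family is \emph{rigid} if $G(V)$ is always holomorphic.

The quantum space at level $k$ is $H^{(k)}_\sigma=H^0(M_\sigma,\cL^k\otimes\delta_\sigma)$. Let $\hat\nabla^r$ be the reference connection of \cite{AGL}, which is recalled in Section~\ref{sec:jets}. A \emph{Hitchin connection of order at most $d$} is a connection
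\[
 \bn_V=\hat\nabla^r_V+u(V)
\]
which preserves the spaces $H^{(k)}_\sigma$, where $u$ is a smooth one-form on $\cT$ with values in differential operators of order at most $d$ on $M$. Throughout, $k_0$, $c$ and $C$ denote positive constants which depend only on $(M,\omega)$. They are fixed in Lemma~\ref{lem:const}.

\begin{theorem}\label{thm:1}
For every family of K\"ahler structures on $(M,\omega)$ and every $k\ge k_0$, there is a Hitchin connection of order at most $Ck$. Its restriction to $H^{(k)}$ is the $L^2$-induced connection, and is therefore unitary.
\end{theorem}

The proof is short. Most of the paper is concerned with whether a smaller order is possible, and we start with order two. Put $\dv=\Tr\nabla$. For sections $G$ of $S^2T$ and $\beta$ of $T$, let
\[
 \Delta_G=\Tr\nabla G\nabla,\qquad D_\beta=\nabla_\beta+\tfrac12\dv\beta .
\]
Following \cite{AR}, call the family \emph{weakly restricted} if there are smooth one-forms $G_0$ and $\beta$ on $\cT$, with values in holomorphic sections of $S^2T$ and in smooth sections of $T$ respectively, such that
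\begin{equation}\label{eq:a}
 G(V)\omega=G_0(V)\omega+\db\beta(V).
\end{equation}

\begin{theorem}\label{thm:2}
Let $k\ge1$. Suppose that $G_0$ and $\beta$ are as in \eqref{eq:a}, and that $h\in\Omega^1(\cT,C^\infty(M))$ satisfies
\begin{equation}\label{eq:b}
 \db h(V)=\frac k2\,\beta(V)\omega+\frac{i}{8k}\dv\big(G_0(V)\rho\big).
\end{equation}
Then
\begin{equation}\label{eq:conn}
 \bn_V=\hat\nabla^r_V+\frac1{4k}\Delta_{G_0(V)}+\frac i2D_{\beta(V)}+h(V)
\end{equation}
is a Hitchin connection. For $k\ge k_0$, every Hitchin connection of order at most two agrees on $H^{(k)}$ with one of this form. If moreover $b_1(M)=0$, then such a connection exists if and only if the family is weakly restricted.
\end{theorem}

The case $\beta=0$ is the connection of \cite{AGL}. The last statement proves the extension expected in \cite{AR}, and shows that the condition introduced there is also necessary.

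For a tangent vector $V$ at $\sigma$, let $d_k(V)$ be the least order of an operator $u(V)$ for which $\hat\nabla^r_V+u(V)$ preserves $H^{(k)}$ at $\sigma$. For a complex function $f$ on $M$, define sections $X_f$ of $T$ and $G_f$ of $S^2T$ by
\[
 X_f\,\omega=\db f,\qquad G_f\,\omega=\db X_f .
\]
We say that $V$ is \emph{rigid up to gauge} if $G(V)-G_f$ is holomorphic for some $f$. Recall that a projective manifold is \emph{uniruled} if it is covered by rational curves. Away from such manifolds we obtain a complete answer, with no assumption on $H^{0,1}$ or on holomorphic vector fields.

\begin{theorem}\label{thm:3}
Suppose that none of the manifolds $M_\sigma$ is uniruled.
\begin{enumerate}
\item[(i)] If $V$ is rigid up to gauge, then $d_k(V)\le2$ for all $k\ge1$. Otherwise
\[
 ck<d_k(V)\le Ck\qquad\text{for all }k\ge k_0 .
\]
\item[(ii)] If every tangent vector to $\cT$ is rigid up to gauge, and in particular if the family is rigid, then a Hitchin connection of the form \eqref{eq:conn} exists for all $k\ge1$. For $k\ge k_0$ it is projectively flat on $H^{(k)}$, and every Hitchin connection of order at most $ck$ agrees with it on $H^{(k)}$ up to a scalar one-form.
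\end{enumerate}
\end{theorem}

So the linear bound in Theorem~\ref{thm:1} is optimal, and rigidity cannot be removed using operators of bounded order. For a surface of genus at least two we also find the exact constant (Corollary~\ref{cor:curve}). One might now guess that a Hitchin connection of bounded order can always be replaced by one of order two. This is false.

\begin{theorem}\label{thm:4}
For every family and every $V$, the sequence $d_k(V)$ is eventually constant or tends to infinity. For each $r\ge2$ there is a family of K\"ahler structures on a uniruled manifold which, for all large $k$, has a Hitchin connection of order $r$ and none of lower order.
\end{theorem}

Two questions on uniruled manifolds are left open. We do not know whether an unbounded sequence $d_k(V)$ must grow linearly. Nor do we know whether a rigid family with $H^{0,1}\neq0$ always has a Hitchin connection of order two; Theorem~\ref{thm:2} reduces this to the solvability of \eqref{eq:a} and \eqref{eq:b}. We make no claim of projective flatness in Theorem~\ref{thm:1}. The no-go theorem of Ginzburg and Montgomery \cite{GM} obstructs it in general.

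In Section~\ref{sec:jets} we fix notation and collect facts about jets of holomorphic sections. Section~\ref{sec:hitchin} contains the proof of Theorem~\ref{thm:1}, and Section~\ref{sec:two} that of Theorem~\ref{thm:2}. The lower bounds leading to Theorem~\ref{thm:3} are established in Section~\ref{sec:lower}, and Section~\ref{sec:higher} is devoted to Theorem~\ref{thm:4}.

\section{Half-form Quantization and Jets}\label{sec:jets}

We use the conventions of \cite{AGL}. The metaplectic structure gives a square root $\delta$ of $K$ over $\cT\times M$. The bundle $T\to\cT\times M$ has a unitary connection, equal to the Levi-Civita connection along $M$ and to $\pi^{1,0}V[\,\cdot\,]$ along a vector $V$ tangent to $\cT$. Together with the pullback connection in $\cL$, it induces the \emph{reference connection} $\hat\nabla^r$ in
\[
 \Lambda_k=\cL^k\otimes\delta .
\]
We write $\nabla$ for all the connections along $M$. The bundle $K$ has curvature $i\rho$, so $\Lambda_k$ has curvature $-ik\omega+\frac i2\rho$ on $M_\sigma$. For a section $S$ of $S^dT$ and a $(1,1)$-form $\alpha$, the contraction $S\alpha\in\Omega^{0,1}(S^{d-1}T)$ has components $S^{Ia}\alpha_{a\bar c}$.

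For a section $a$ of $S^jT$, let $\nabla^j_as$ be the contraction of $a$ with $(\nabla^{1,0})^js$. The latter tensor is symmetric, since all curvatures have type $(1,1)$. On local holomorphic sections, a differential operator of order at most $d$ agrees with a unique \emph{normal form}
\[
 \sum_{j\le d}\nabla^j_{a_j},\qquad a_j\in C^\infty(M,S^jT).
\]
In holomorphic coordinates and a holomorphic frame, the normal form reads $u=\sum_{|I|\le d}a_I\partial^I$ with smooth coefficients. On holomorphic sections we then have
\begin{equation}\label{eq:coeff}
 \nabla^{0,1}u=\sum_{|I|\le d}(\db a_I)\,\partial^I .
\end{equation}
Thus $\nabla^{0,1}u$ again has order at most $d$ on holomorphic sections.

\begin{lemma}\label{lem:const}
There are positive constants $k_0$, $c$ and $C$, depending only on $(M,\omega)$ and with $ck_0\ge3$, such that the following hold for every K\"ahler structure on $(M,\omega)$ and every $k\ge k_0$.
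\begin{enumerate}
\item[(a)] The higher cohomology of $\Lambda_k$ vanishes.
\item[(b)] The space $H^{(k)}$ generates $\lfloor ck\rfloor$-jets at every point.
\item[(c)] No nonzero element of $H^{(k)}$ vanishes to order greater than $Ck$ at a point.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, the Hilbert polynomial of $\cL$ depends only on $(M,\omega)$. Matsusaka's theorem \cite{Ma} says that an ample line bundle on a projective manifold has a very ample power whose exponent depends only on its Hilbert polynomial. So there is one integer $a$ such that $\cL^a$ is very ample for all K\"ahler structures. After a generic projection, the resulting manifolds all lie in one Hilbert scheme of $\mathbb P^{2m+1}$. Its smooth members form a scheme of finite type, and ampleness is an open condition. Hence there is one integer $b>0$ such that $\cL^b\otimes K^{-1}$ is always ample.

For $k\ge b$, the square $\cL^{2k}\otimes K^{-1}$ of $\Lambda_k\otimes K^{-1}$ is ample, and (a) follows from Kodaira vanishing. By Castelnuovo--Mumford regularity \cite[\S1.8]{La}, the bundle $\Lambda_k$ is then globally generated for $k\ge b+ma$. As $\cL^{aj}$ generates $j$-jets, so does $\Lambda_k$ whenever $k\ge b+ma+ja$. This gives (b), with $c=1/(2a)$ and $k_0$ large enough.

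Finally, the multiplicity of an effective divisor at a point is at most its degree. For a divisor of $\Lambda_k$, in the embedding by $\cL^a$, the degree is $a^{m-1}\int_Mc_1(\Lambda_k)c_1(\cL)^{m-1}$. This is an affine function of $k$ determined by $(M,\omega)$, which proves (c).
\end{proof}

The next lemma converts statements about global sections into local ones.

\begin{lemma}\label{lem:local}
Let $E$ be a differential operator from $\Lambda_k$ to a smooth vector bundle on $M_\sigma$, of order at most $d$ on holomorphic sections. Suppose that $H^{(k)}_\sigma$ generates $d$-jets at some point. If $E$ annihilates $H^{(k)}_\sigma$, then it annihilates all local holomorphic sections.
\end{lemma}

\begin{proof}
The $d$-jets are generated outside a proper analytic subset. There the coefficients of the normal form of $E$ vanish, and by continuity they vanish everywhere.
\end{proof}

\section{The Hitchin Connection}\label{sec:hitchin}

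We extend the notation $D_\beta$ to $T$-valued $(0,1)$-forms $\mu$, so that $D_\mu s=\nabla_\mu s+\frac12(\dv\mu)s$ is a $(0,1)$-form with values in $\Lambda_k$. Put $\mu(V)=G(V)\omega$. The first lemma of Section~4 of \cite{AGL} is proved by a local calculation, which makes no use of rigidity. It shows that
\begin{equation}\label{eq:ref}
 \nabla^{0,1}\hat\nabla^r_Vs=-\frac i2D_{\mu(V)}s
\end{equation}
for every local section $s$ of $\Lambda_k\to\cT\times M$ which is holomorphic along $M$.

\begin{definition}
A differential operator $u$ on $\Lambda_k\to M_\sigma$ is a \emph{Hitchin operator} for $V\in T_\sigma\cT$ if
\begin{equation}\label{eq:hit}
 \nabla^{0,1}us=\frac i2D_{\mu(V)}s
\end{equation}
for all $s\in H^{(k)}_\sigma$. It is \emph{local} if \eqref{eq:hit} holds for all local holomorphic sections.
\end{definition}

By \eqref{eq:ref}, a smooth one-form of Hitchin operators defines a Hitchin connection. For $k\ge k_0$ the converse holds as well. Indeed, $\dim H^{(k)}_\sigma$ is then constant by Lemma~\ref{lem:const}(a), so the orthogonal projection $\Pi_\sigma$ onto $H^{(k)}_\sigma$ depends smoothly on $\sigma$ \cite[Chapter 7]{Kod}. The spaces $H^{(k)}_\sigma$ therefore form a smooth vector bundle, and every element extends to a section. Thus $d_k(V)$ is the least order of a Hitchin operator for $V$. Lemmas~\ref{lem:const}(b) and \ref{lem:local} give at once the following.

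\begin{corollary}\label{cor:local}
For $k\ge k_0$, every Hitchin operator of order at most $ck$ is local.
\end{corollary}

Now let $k\ge k_0$. For a smooth section $s$ of $H^{(k)}$, put
\[
 \Phi_V(s)=(\Pi-1)\hat\nabla^r_Vs .
\]
This expression is linear over $C^\infty(\cT)$. It therefore defines linear maps
\[
 \Phi_V\colon H^{(k)}_\sigma\to C^\infty(M,\Lambda_k),
\]
which depend smoothly on $\sigma$ and linearly on $V$. We must realize them by differential operators. Let $N=\lfloor Ck\rfloor$, and consider the operator
\[
 j^Ns=\big(s,\nabla^{1,0}s,\dots,(\nabla^{1,0})^Ns\big),
\]
which takes smooth sections of $\Lambda_k$ to sections of the Hermitian bundle $E=\bigoplus_{l\le N}S^lT^*\otimes\Lambda_k$. By Lemma~\ref{lem:const}(c), the map
\[
 e_x\colon H^{(k)}_\sigma\to E_x,\qquad e_x(s)=(j^Ns)(x),
\]
is injective for every $\sigma$ and every $x\in M$. Its left inverse $r_x=(e_x^*e_x)^{-1}e_x^*$ depends smoothly on $(\sigma,x)$. For any smooth section $s$, define
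\begin{equation}\label{eq:general}
 \big(u(V)s\big)(x)=\Phi_V\big(r_x\,(j^Ns)(x)\big)(x).
\end{equation}
This is $j^N$ followed by a smooth bundle map $E\to\Lambda_k$, and so it is a differential operator of order at most $N$. If $s\in H^{(k)}_\sigma$, then $r_x(j^Ns)(x)=s$ for all $x$, whence $u(V)s=\Phi_V(s)$. On sections of $H^{(k)}$ we conclude that
\[
 \hat\nabla^r_V+u(V)=\Pi\,\hat\nabla^r_V .
\]
The right side is the $L^2$-induced connection. It is unitary, because $\hat\nabla^r$ is unitary and the volume form does not depend on $\sigma$. This completes the proof of Theorem~\ref{thm:1}.

The construction involves no auxiliary choices, so it is invariant under all symmetries of the data. It works for any $N$ which bounds the order of vanishing of the nonzero elements of $H^{(k)}$.

\section{Connections of Second Order}\label{sec:two}

The first identity below is from \cite{AGL}. We include its proof, since the same two commutation rules yield the second. In both, the half-forms cancel a term involving the Ricci form.

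\begin{lemma}\label{lem:comm}
Let $k\ge0$. For a holomorphic section $G$ of $S^2T$, a smooth section $\beta$ of $T$ and a local holomorphic section $s$ of $\Lambda_k$, we have
\begin{align}
 \nabla^{0,1}\Delta_Gs&=2ik\,D_{G\omega}s-\tfrac i2\dv(G\rho)\,s,\label{eq:G}\\
 \nabla^{0,1}D_\beta s&=D_{\db\beta}s+ik\,(\beta\omega)\,s.\label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
Put $\Psi^\pm=ik\omega\pm\frac i2\rho$, and let $Y$ be a smooth section of $T\otimes\Lambda_k$. In holomorphic coordinates,
\[
 \nabla_{\bar c}\nabla_as=\Psi^-_{a\bar c}\,s,\qquad
 \nabla_{\bar c}\nabla_aY^a=\nabla_a\nabla_{\bar c}Y^a+\Psi^+_{a\bar c}Y^a .
\]
The first rule expresses the curvature of $\Lambda_k$. In the second, the curvature of $T$ contributes the further term $i\rho_{a\bar c}Y^a$, by the first Bianchi identity. Note that $\Psi^++\Psi^-=2ik\omega$. Taking $Y^a=G^{ab}\nabla_bs$, we get
\begin{align*}
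 \nabla_{\bar c}\Delta_Gs&=\nabla_a\big(G^{ab}\Psi^-_{b\bar c}\,s\big)+\Psi^+_{a\bar c}G^{ab}\nabla_bs\\
 &=2ik\,G^{ab}\omega_{b\bar c}\nabla_as+\nabla_a\big(G^{ab}\Psi^-_{b\bar c}\big)s,
\end{align*}
which is \eqref{eq:G}. Next, $2D_\beta s=\beta^a\nabla_as+\nabla_a(\beta^as)$. Taking $Y=\beta s$, we get
\[
 2\nabla_{\bar c}D_\beta s=(\nabla_{\bar c}\beta^a)\nabla_as+\nabla_a\big((\nabla_{\bar c}\beta^a)s\big)+\beta^a(\Psi^-+\Psi^+)_{a\bar c}\,s,
\]
which is \eqref{eq:beta}.
\end{proof}

\begin{proposition}\label{prop:two}
Let $k\ge1$. On holomorphic sections, every operator of order at most two is uniquely of the form
\[
 u=\frac1{4k}\Delta_{G_0}+\frac i2D_\beta+h,
\]
with $G_0$, $\beta$ and $h$ smooth. It is a local Hitchin operator for $V$ if and only if $G_0$ is holomorphic and \eqref{eq:a} and \eqref{eq:b} hold.
\end{proposition}

\begin{proof}
The first statement follows by matching the coefficients of the normal form, from the top order down. The right side of \eqref{eq:hit} has order one. So if $u$ is a local Hitchin operator, then $G_0$ is holomorphic by \eqref{eq:coeff}. For holomorphic $G_0$, Lemma~\ref{lem:comm} gives
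\[
 \nabla^{0,1}us=\frac i2D_{G_0\omega+\db\beta}\,s+\Big(\db h-\frac k2\beta\omega-\frac i{8k}\dv(G_0\rho)\Big)s .
\]
Compare this with \eqref{eq:hit}. The terms of order one agree exactly when \eqref{eq:a} holds, and the remaining terms then agree exactly when \eqref{eq:b} holds.
\end{proof}

The first assertion of Theorem~\ref{thm:2} follows; it does not use compactness. The second follows from Corollary~\ref{cor:local}, since the coefficients $G_0$, $\beta$ and $h$ of a smooth one-form of operators are smooth one-forms.

It remains to solve \eqref{eq:b} when $b_1(M)=0$ and \eqref{eq:a} holds. Applying $\nabla^{0,1}$ to \eqref{eq:G} with $k=0$ shows that $\dv(G_0\rho)$ is $\db$-closed. With $B=G(V)-G_0(V)$, equation \eqref{eq:a} gives
\[
 \nabla_{\bar d}(\beta^a\omega_{a\bar c})=B^{ab}\omega_{a\bar c}\,\omega_{b\bar d}.
\]
This is symmetric in $\bar c$ and $\bar d$, so $\beta\omega$ is $\db$-closed too. Since $H^{0,1}(M_\sigma)=0$, equation \eqref{eq:b} has a unique solution of mean zero. It is given by the Green operator on functions, and hence is smooth in $\sigma$. Theorem~\ref{thm:2} is now established.

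\section{Lower Bounds for the Order}\label{sec:lower}

\subsection*{The Leading Symbol}

For $d\ge1$, contraction with the K\"ahler form defines a map
\[
 \kappa_d\colon H^0(M_\sigma,S^dT)\to H^1(M_\sigma,S^{d-1}T),\qquad S\mapsto[S\omega].
\]
The following is a form of a well-known calculation with twisted differential operators \cite{BB}; compare \cite{H,GJ,BBMP}.

\begin{lemma}\label{lem:symbol}
Let $k,d\ge1$, and let $u$ be an operator on $\Lambda_k$ whose normal form has order $d$ and leading coefficient $S$. Suppose that $\nabla^{0,1}u$ has order at most $d-2$ on holomorphic sections, order $-1$ meaning zero. Then $S$ is holomorphic and $\kappa_d(S)=0$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $z$ and a holomorphic frame $e$ of $\cL^k$, and write $u=\sum a_I\partial^I$ in the frame $e\otimes(dz)^{1/2}$. By \eqref{eq:coeff}, the coefficients with $|I|\ge d-1$ are holomorphic. These terms form a local holomorphic operator $u_0$, which is well defined modulo operators of order $d-2$. Let $S(z,p)$ and $S'(z,p)$ be the parts of $\sum a_Ip^I$ of degrees $d$ and $d-1$, and put
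\[
 \sub_e=S'-\frac12\sum_j\frac{\partial^2S}{\partial z_j\,\partial p_j}.
\]
By means of $e$, we regard $u_0$ as an operator on half-forms, where transposition is independent of coordinates. The operator $u_0-(-1)^du_0^t$ has order at most $d-1$, and its symbol in that degree is $2\sub_e$. So $\sub_e$ is a local holomorphic section of $S^{d-1}T$ which depends only on $e$.

Write $\nabla e=\sum_jA_j\,dz_j\otimes e$. Replacing $e$ by $ge$ conjugates $u_0$ by $g$. This adds $\sum_j(\partial_j\log g)\,\partial S/\partial p_j$ to $\sub_e$, and it adds $\partial_j\log g$ to $A_j$. Hence
\[
 Y=\sum_jA_j\frac{\partial S}{\partial p_j}-\sub_e
\]
is a global smooth section of $S^{d-1}T$. Since $\partial_{\bar c}A_j=ik\omega_{j\bar c}$, we find that $\db Y=ikd\,S\omega$.
\end{proof}

\begin{proposition}\label{prop:gap}
If $\kappa_d$ is injective for all $d\ge3$, then every local Hitchin operator has order at most two on holomorphic sections. For each $k\ge k_0$ we then have $d_k(V)\le2$ or $d_k(V)>ck$.

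If $\kappa_d$ is injective for all $d\ge1$, then every operator on $\Lambda_k$, $k\geq1$, which preserves local holomorphic sections acts on them by a constant.
\end{proposition}

\begin{proof}
If $u$ is a local Hitchin operator, then $\nabla^{0,1}u$ has order at most one on holomorphic sections. Lemma~\ref{lem:symbol} therefore excludes a normal form of order $d\ge3$, and Corollary~\ref{cor:local} gives the alternative. In the last statement, the lemma excludes every order $d\ge1$, and a holomorphic function on $M_\sigma$ is constant.
\end{proof}

\subsection*{Manifolds That Are Not Uniruled}

Assume that $M_\sigma$ is not uniruled. It is projective, since $\cL$ is positive. We use three theorems.
\begin{itemize}
\item A projective manifold which is not uniruled has pseudo-effective canonical bundle \cite{BDPP}.
\item If $K$ is pseudo-effective, then so is the determinant of every torsion-free quotient of $T^*$ \cite[Theorem 1.3]{CP}.
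\item If $K$ is pseudo-effective, then every saturated subsheaf of $T$ with vanishing real first Chern class is an integrable subbundle and a direct summand of $T$ \cite[Theorem 5.2]{LPT}.
\end{itemize}
The next lemma is a consequence of these results. Closely related statements appear in \cite{PT,BL}. Slopes are taken with respect to $\omega$.

\begin{lemma}\label{lem:split}
There is a holomorphic splitting $T=\cF\oplus\cF'$, where $\cF$ is integrable and polystable with $c_1(\cF)=0$, possibly of rank zero, such that $H^0(S^dT)=H^0(S^d\cF)$ for all $d\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal G\subset T$ be a nonzero saturated subsheaf. In codimension one, its dual agrees with a torsion-free quotient of $T^*$. So $-c_1(\mathcal G)$ is pseudo-effective, and $\mathcal G$ has slope at most zero. A pseudo-effective class of degree zero vanishes. Hence, if the slope is zero, $\mathcal G$ is an integrable subbundle and a direct summand of $T$.

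Let $\cF$ be the maximal destabilizing subsheaf of $T$ if this has slope zero, and let $\cF=0$ otherwise. Then $T=\cF\oplus\cF'$, and every nonzero subsheaf of $\cF'$ has negative slope. A saturated subsheaf of $\cF$ of slope zero is a summand of $T$, and so of $\cF$. Thus $\cF$ is polystable. The maximal slope is additive under tensor products \cite[Section 2]{CP}. For $j>0$, the bundle $S^{d-j}\cF\otimes S^j\cF'$ therefore has negative maximal slope, and has no nonzero holomorphic sections.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $\kappa_d$ is injective for every $d\ge1$.
\end{lemma}

\begin{proof}
Let $S$ be a nonzero holomorphic section of $S^dT$, and so of $S^d\cF$. By \cite{UY}, the bundle $\cF$ has a Hermitian--Einstein metric, whose Einstein constant is zero. By the Bochner formula \cite[Chapter III]{Kob}, $S$ is parallel for the Chern connection of this metric. Its metric dual $S^\dagger$ is then a parallel, hence holomorphic, section of $S^d\cF^*$.

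Using the splitting, we view $S^\dagger$ as a holomorphic $(1,0)$-form with values in $S^{d-1}T^*$. Then $S^\dagger\wedge\omega^{m-1}$ is $\db$-closed. Pairing it with $S\omega\in\Omega^{0,1}(S^{d-1}T)$ gives
\[
 \int_MS^\dagger\wedge S\omega\wedge\omega^{m-1}=\frac1m\int_M|S|^2\,\omega^m\ne0 .
\]
By Stokes' theorem, $S\omega$ is not $\db$-exact.
\end{proof}

The following lemma replaces the assumption $H^{0,1}=0$ of \cite{AGL}.

\begin{lemma}\label{lem:exact}
For every holomorphic section $G$ of $S^2T$, the form $\dv(G\rho)$ is $\db$-exact.
\end{lemma}

\begin{proof}
We have $G\in H^0(S^2\cF)$. The line bundle $\det\cF$ has vanishing real first Chern class, so it has a flat holomorphic connection. Since $\cF$ is integrable, the Lie bracket defines a holomorphic partial connection along $\cF$ in $T/\cF$, the Bott connection. Together these give a holomorphic partial connection along $\cF$ in $K$, and hence one in $\delta$, say
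\[
 \nabla^\cF\colon\delta\to\cF^*\otimes\delta .
\]
As $K\otimes\delta^{-1}=\delta$, its transpose maps $\cF\otimes\delta$ to $\delta$. Thus $P=-(\nabla^\cF)^t\,G\,\nabla^\cF$ is a global holomorphic operator on $\delta$ with symbol $G$.

On holomorphic sections, write $P=\Delta_G+D_\beta+H$ with $\beta$ and $H$ smooth. Lemma~\ref{lem:comm} with $k=0$ gives
\[
 0=D_{\db\beta}s+\big(\db H-\tfrac i2\dv(G\rho)\big)s
\]
for all local holomorphic sections $s$ of $\delta$. The first order part shows that $\db\beta=0$. It follows that $\db H=\frac i2\dv(G\rho)$.
\end{proof}

We can now prove Theorem~\ref{thm:3}. Suppose that $G_0=G(V)-G_f$ is holomorphic. By Lemma~\ref{lem:exact} there is a function $H$ with $\db H=\frac i2\dv(G_0\rho)$. Then $\beta=X_f$ and $h=\frac k2f+\frac1{4k}H$ satisfy \eqref{eq:a} and \eqref{eq:b}. So
\begin{equation}\label{eq:gauge}
 u=\frac1{4k}\big(\Delta_{G_0}+H\big)+\frac i2D_{X_f}+\frac k2f
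\end{equation}
is a local Hitchin operator for every $k\ge1$.

Conversely, suppose that $V$ has a local Hitchin operator at some level $k\ge1$. By Lemma~\ref{lem:inj} and Proposition~\ref{prop:gap}, it has order at most two on holomorphic sections. By Proposition~\ref{prop:two}, equations \eqref{eq:a} and \eqref{eq:b} hold. Lemma~\ref{lem:exact} and \eqref{eq:b} show that $\beta\omega=\db f$ for some $f$. Hence $\beta=X_f$, and \eqref{eq:a} says that $G(V)=G_0+G_f$. So $V$ is rigid up to gauge. Together with Corollary~\ref{cor:local} and Theorem~\ref{thm:1}, this proves (i).

For (ii), we first check that \eqref{eq:gauge} can be chosen smoothly in $\sigma$. The function $f$ solves $Qf=\db G(V)$, where $Qf=\db G_f$. Up to raising indices, $Q$ is $(\nabla^{0,1})^3$, so $Q^*Q$ is elliptic. Suppose that $Qf=0$. Then $G_f$ is holomorphic and lies in the kernel of $\kappa_2$, so it vanishes. Then $X_f$ is holomorphic and lies in the kernel of $\kappa_1$, so it vanishes too, and $f$ is constant. The kernel of $Q^*Q$ therefore has constant dimension, and its Green operator is smooth in $\sigma$. Thus the solution $f$ of mean zero is smooth in $\sigma$ and linear in $V$. The same is then true of the solution $H$ of mean zero, and we obtain a Hitchin connection.

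The remaining claims follow by Hitchin's argument \cite{H}. Let $k\ge k_0$. The curvature, evaluated on two tangent vectors at $\sigma$, is a differential operator on $M_\sigma$ of order at most $3\le ck$, and it preserves $H^{(k)}_\sigma$. The difference of two Hitchin operators for $V$ of order at most $ck$ also preserves $H^{(k)}_\sigma$. By Lemma~\ref{lem:local}, both operators preserve local holomorphic sections. By Proposition~\ref{prop:gap}, they act as constants. This proves Theorem~\ref{thm:3}.

In real dimension two, the upper and lower bounds nearly coincide.

\begin{corollary}\label{cor:curve}
Let $M$ be a surface of genus $g\ge2$, and let $e=\deg\cL$. If $V$ is not rigid up to gauge, then
\[
 ke\le d_k(V)\le ke+g-1\qquad\text{for all }k\ge k_0 .
\]
\end{corollary}

\begin{proof}
The bundle $\Lambda_k$ has degree $ke+g-1$, so \eqref{eq:general} can be used with $N=ke+g-1$. The space $H^{(k)}$ has dimension $ke$, and it generates $(ke-1)$-jets wherever the Wronskian of a basis is nonzero. By Lemma~\ref{lem:local}, a Hitchin operator of order less than $ke$ would be local. We have just seen that $V$ would then be rigid up to gauge.
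\end{proof}

Here $H^0(S^2T)=0$, so the corollary applies to every direction with nonzero Kodaira--Spencer class. It also applies to the family obtained by moving one complex structure by a symplectic flow which is not Hamiltonian. In that case \eqref{eq:a} holds with $G_0=0$ and a unique $\beta$, and $\beta\omega$ is not $\db$-exact. This family is weakly restricted, so the hypothesis $b_1=0$ in the last statement of Theorem~\ref{thm:2} cannot be omitted.

\section{Connections of Higher Order}\label{sec:higher}

\subsection*{Stabilization of the Order}

The first half of Theorem~\ref{thm:4} is a consequence of the following proposition.

\begin{proposition}\label{prop:stable}
For each $V$ and each $d\geq0$, the inequality $d_k(V)\le d$ holds either for all large $k$ or for only finitely many $k$.
\end{proposition}

\begin{proof}
For large $k$, Corollary~\ref{cor:local} allows us to consider only local Hitchin operators. One of order zero exists exactly when $\mu(V)=0$, so assume that $d\ge1$. Commuting covariant derivatives, we find for holomorphic $s$ that
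\[
 \nabla^{0,1}\nabla^j_as=\nabla^j_{\db a}s+\sum_{l<j}\nabla^l_{B_{jl}(k)a}s .
\]
Here the $B_{jl}(k)$ are bundle maps built from the curvature and its derivatives, and they are polynomial in $k$. Thus $\sum_{j\le d}\nabla^j_{a_j}$ is a local Hitchin operator if and only if
\begin{equation}\label{eq:system}
 \db a_l=R_l,\qquad R_l=c_l-\sum_{j>l}B_{jl}(k)a_j,\qquad 0\le l\le d,
\end{equation}
where $c_0=\frac i4\dv\mu(V)$, $c_1=\frac i2\mu(V)$, and $c_l=0$ for $l\ge2$.

Choose linear maps $\Gamma_l\colon\Omega^{0,1}(S^lT)\to C^\infty(S^lT)$ with $\db\,\Gamma_l\db=\db$. Every solution satisfies $a_l=b_l+\Gamma_lR_l$ with $b_l\in H^0(S^lT)$. By descending recursion, these relations express each $a_l$ as a function which is polynomial in $k$ and affine in the finite-dimensional variable $b=(b_0,\dots,b_d)$. Substituting into \eqref{eq:system}, we obtain a linear system for $b$ whose coefficients are polynomials in $k$. Its coefficients span a finite-dimensional space, so the system is finite. The ranks of its matrix and its augmented matrix are constant outside a finite set of values of $k$, and the proposition follows.
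\end{proof}

\subsection*{Unipotent Bundles on an Elliptic Curve}

Fix $r\ge2$ and an even integer $n\ge r$, and let $F=\mathbb P^{n-1}$. In terms of the elementary matrices of $\mathfrak{sl}_n$, put
\[
 A_t=A_0+tB,\qquad A_0=\sum_{j=1}^{r-2}E_{j,j+1},\qquad B=E_{r-1,r},\qquad t\in\R .
\]
Then, for every $t$,
\begin{equation}\label{eq:ad}
 (\ad A_t)^jB=E_{r-1-j,\,r}\quad(0\le j\le r-2),\qquad(\ad A_t)^{r-1}B=0 .
\end{equation}
Let $X_t$ be the quotient of $\C\times F$ by the group generated by
\[
 (z,x)\mapsto(z+1,x)\qquad\text{and}\qquad(z,x)\mapsto(z+i,e^{A_t}x).
\]
It is a projective bundle over an elliptic curve, and so it is uniruled.

The $\mathrm{SL}_n$-equivariant bundle $\cO(-n/2)$ descends to a square root $\delta$ of the canonical bundle of $X_t$. The bundle $\cO(1)$, twisted by the multipliers $1$ and $e^{\pi-2\pi iz}$ of the Jacobi theta function, descends to a line bundle $\cL$. Its direct image on the elliptic curve is a successive extension of line bundles of degree one, because $A_t$ is nilpotent. Hence $\cL$ is ample.

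We first bring this family into our setting. Let $X\to\R$ be the total space. Choose a Hermitian metric on $\cL\to X$ with positive curvature on each fibre, and a unitary connection which restricts to the Chern connection on each fibre. Let $-i\Omega$ be its curvature. The kernel of the closed form $\Omega$ is spanned by a vector field $V$ which projects to $\partial/\partial t$. The flow of $V$, together with parallel transport, identifies $X$ with $\R\times M$ and identifies $\cL$ with the pullback of a prequantum line bundle on $(M,\omega)=(X_0,\Omega|_{X_0})$. We obtain a family of K\"ahler structures on $(M,\omega)$, parametrized by $\cT=\R$, with metaplectic structure determined by $\delta$.

Sections of $\Lambda_k\to X_t$ are the sections $s$ of $\cO(k-n/2)\to\C\times F$ which have period one in $z$ and are fixed by
\[
 \gamma_t=e^{-A_t}U,\qquad(Us)(z)=e^{k(2\pi iz-\pi)}s(z+i).
\]
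Here $\mathrm{SL}_n$ acts on sections in the natural way. We identify $\mathfrak{sl}_n$ with the corresponding space of first order operators on $F$. The operator $\zeta=-\frac1{2\pi ik}\partial_z$ commutes with these and satisfies $U\zeta U^{-1}=\zeta+1$.

On $\R\times\C\times F$, the operators $\hat\nabla^r_V$ and $\partial_t$ differ by a first order operator along the fibres. Also
\[
 \gamma_t\,\partial_t\,\gamma_t^{-1}=\partial_t+\int_{-1}^0e^{y\ad A_t}B\,dy .
\]
On sections holomorphic along the fibres, write $\hat\nabla^r_V+u=\partial_t-P$. By \eqref{eq:ref}, $u$ is a local Hitchin operator exactly when this operator preserves such sections, that is, when $P$ is holomorphic. Moreover $u$ is defined on $X_t$ exactly when $\partial_t-P$ commutes with the deck transformations. For $d\ge1$, normal forms of local Hitchin operators of order at most $d$ therefore correspond to holomorphic operators $P$ on $\C\times F$ of order at most $d$, of period one in $z$, such that
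\begin{equation}\label{eq:cocycle}
 \gamma_tP\gamma_t^{-1}-P=\int_{-1}^0e^{y\ad A_t}B\,dy .
\end{equation}

\begin{lemma}\label{lem:example}
Equation \eqref{eq:cocycle} has a solution of order $r$ which is independent of $t$. At $t=0$ it has no solution of order less than $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:ad}, the operator
\[
 P=\int_0^\zeta e^{y\ad A_t}B\,dy=\sum_{j=1}^{r-1}\frac{\zeta^j}{j!}E_{r-j,\,r}
\]
has order $r$ and is independent of $t$. Conjugation by $\gamma_t$ replaces $\zeta$ by $\zeta+1$ and applies $e^{-\ad A_t}$. So it changes the lower limit of integration from $0$ to $-1$, which gives \eqref{eq:cocycle}.

Suppose that $P'$ is a solution at $t=0$ of order less than $r$. Then $Q=P-P'$ commutes with $\gamma_0$. Let $\mathcal D$ be the finite-dimensional space of global holomorphic operators of order at most $r$ on $\cO(k-n/2)\to F$. Write $Q=\sum_jQ_j(z)\zeta^j$, where the $Q_j\colon\C\to\mathcal D$ are holomorphic with period one. Let $q_j$ be the constant term in the Fourier series of $Q_j$, and put $q(\zeta)=\sum_jq_j\zeta^j$. The constant term is unchanged by $z\mapsto z+i$, so the relation $\gamma_0Q\gamma_0^{-1}=Q$ gives
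\[
 q(\zeta+1)=e^{\ad A_0}q(\zeta).
\]
The polynomials $q(\zeta)$ and $e^{\zeta\ad A_0}q(0)$ thus agree at all integers, and so they are equal.

The coefficient of $\zeta^{r-1}$ in $P'$ has order zero on $F$, so it is a scalar function of $z$. Comparing coefficients of $\zeta^{r-1}$, we obtain
\[
 (\ad A_0)^{r-1}q(0)=E_{1r}+\lambda
\]
for some $\lambda\in\C$. By complete reducibility, there is an $\mathrm{SL}_n$-equivariant projection $\mathcal D\to\mathfrak{sl}_n$ which annihilates the constants. Hence $E_{1r}=(\ad A_0)^{r-1}\xi$ for some matrix $\xi$. Apply both sides to the basis vector $e_r$. Since $A_0e_r=0$ and $A_0^{r-1}=0$, we get $e_1=A_0^{r-1}\xi e_r=0$, which is absurd.
\end{proof}

The first part of the lemma gives a Hitchin connection of order $r$ over $\R$ at every level. If $k\ge k_0$ and $ck\ge r$, then a Hitchin operator of order less than $r$ at $t=0$ would be local by Corollary~\ref{cor:local}, and this is excluded by the second part. With Proposition~\ref{prop:stable}, this proves Theorem~\ref{thm:4}.

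\end{document}
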